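\documentclass[prb,onecolumn,notitlepage,aps]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}
\title{Many-Electron Bound States at the Ionization Threshold:\\
Exact Decay Rates and Lower Bounds for Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a bound state of an $N$-electron atom or molecule decays when its energy equals the ionization threshold and the remaining core is negatively charged. Positivity is not assumed, so fermions are included. Either the state decays exponentially, or its norm outside a ball of radius $R$ is $\exp(-(\kappa+o(1))\sqrt R)$, where $\kappa^2/8$ is the Coulomb energy of a central configuration of the outer electrons. If only one electron can leave, we obtain the exact asymptotics, with prefactor and non-zero amplitude. For bosonic ground states we find the exponent in every direction. A three-electron molecule shows that the exponential alternative does occur for fermionic ground states.
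\end{abstract}

\maketitle

A bound state below the ionization threshold decays exponentially, and the binding energy bounds the rate from below\cite{Agm}. When the nuclear charge $Z$ of an $N$-electron atom is lowered to its critical value, the binding energy vanishes. The ground state can nevertheless survive, because a departing electron has to cross the Coulomb barrier of the negative ion it leaves behind\cite{HOS,Gri,BFLS}. Tunneling through this barrier suggests a decay like $\exp(-\kappa\sqrt{|x|})$. We ask whether this is the true decay, and what $\kappa$ is.

Suppose that $K$ electrons can be removed at no cost and that $Z<N-K$. Hundertmark, Jex and Lange\cite{HJL,HJLa} bound the ground state from above by
\begin{equation}\label{eq:HJL}
\exp\Big(-\sum_{j=N-K+1}^N C_j\sqrt{|x|_j}\Big),
\end{equation}
where $|x|_1\le\dots\le|x|_N$ are the ordered distances to the nucleus and the constants $C_j$ are unspecified. For helium they prove upper and lower bounds with the same leading term\cite{HJL,HJLh}; bounds on the helium density go back to Ref.~\onlinecite{HOS}. For atoms with $K=1$, Goto\cite{Goto1} proved that the one-electron density obeys
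\begin{equation}\label{eq:Goto}
\sqrt{\rho(z)}\le C|z|^{-3/4}\exp\big(-\sqrt{8(N-1-Z)|z|}\big),
\end{equation}
with a matching lower bound for bosonic ground states. All these lower bounds use positivity of the wave function, which fails for three or more electrons. The fermionic lower bound is left open in Refs.~\onlinecite{HJL} and \onlinecite{Goto2}. The latter shows, for $K=1$, that the spherically averaged density has a well-defined exponential rate. When that rate is zero, the resulting lower bound is $e^{-o(|z|)}$.

Here we prove matching upper and lower bounds for all $N$ and $K$ without positivity, unless the state decays exponentially. We also show that this exception is real. The result is a threshold counterpart of the theorem of Froese and Herbst\cite{FH}, by which exponential decay rates are determined by thresholds. We share with their work the use of a positive commutator. Ref.~\onlinecite{Goto2} also derives a log-convexity property from a virial identity, although on the exponential scale.

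\topic{One-particle model}
The method is easiest to see for $h=-\frac12\Delta+V$ on $\R^\nu$. Write $r=|x|$, $h[f]=\la f,hf\ra$ and
\[
D=\partial_r+\frac{\nu-2}{2r},\qquad A=x\cdot\nabla+\frac\nu2=rD+1,\qquad
\cM[f]=2\re\la hf,Af\ra=\|\nabla f\|^2-\la f,(x\cdot\nabla V)f\ra .
\]
For a rapidly decaying $\psi\ne0$ and a large integer $j$ put
\[
a_j=\int r^{j/2}|\psi|^2,\qquad R_j=\frac{a_{j+1}}{a_j},\qquad t=1+\frac j4,\qquad u=r^t\psi .
\]
Then $\|u/r\|^2=a_j$, and $R_j$ increases with $j$ by the Cauchy--Schwarz inequality. Differentiation and integration by parts give
\begin{equation}\label{eq:hu}
hu=\frac{t^2}{2r^2}u-\frac tr Du+r^th\psi,\qquad
2\re\Big\la g(r)\frac ur,Du\Big\ra=-\int g'(r)\frac{|u|^2}{r}.
\end{equation}
The choice $g=\sqrt r-R_j$ and Cauchy--Schwarz yield an uncertainty relation,
\begin{equation}\label{eq:unc}
\frac{R_{j+1}}{R_j}\ge1+\frac{a_j}{16\|Du\|^2}.
\end{equation}
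If $h\psi=0$, we pair the formula for $hu$ with $u$ and with $Au$ and use $g=1$. This gives
\begin{equation}\label{eq:vir}
h[u]=\tfrac12t^2a_j,\qquad 2t\|Du\|^2=\tfrac12t^2a_j-\big(\cM[u]-h[u]\big).
\end{equation}
These relations are exact, and we use them below with $\nu=3$ and $\nu=3N$.

To see where they lead, ignore the region in which $V$ is not homogeneous of degree $-1$. Then $\cM\ge h$, so $R_{j+1}/R_j\ge1+1/(j+4)$ and $R_j$ grows at least linearly. This excludes any decay faster than $\exp(-C\sqrt r)$. For an atom, $V$ contains the threshold energy as a constant, and the argument for $\cM\ge h$ breaks down. Our main estimate restores the inequality, up to small errors, at energies close to the threshold.

\topic{Atoms and molecules}
In atomic units and with fixed nuclei, let
\[
H^{(m)}=\sum_{j=1}^m\Big(-\frac12\Delta_{x_j}+v(x_j)\Big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad
v(z)=-\sum_{l}\frac{Z_l}{|z-X_l|},
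\]
with finitely many charges $Z_l>0$ of sum $Z$. An atom has $v=-Z/|z|$. The operator acts either on antisymmetric functions with $\sigma\ge1$ spin states or on symmetric spinless functions (bosons). Let $E^{(m)}$ be the bottom of its spectrum, with $E^{(0)}=0$.

Fix $N\ge2$. By the HVZ theorem\cite{CFKS}, the essential spectrum of $H^{(N)}$ begins at $\Sigma=E^{(N-1)}$. Let $K\ge1$ be the largest integer with $E^{(N-K)}=\Sigma$. Throughout we assume, as in Ref.~\onlinecite{HJL},
\begin{equation}\label{eq:hyp}
Z<n:=N-K .
\end{equation}
A \emph{threshold state} is a normalized solution of $H^{(N)}\psi=\Sigma\psi$. It need not be a ground state. If it is one, Zhislin's theorem\cite{Zhi} gives $Z\le n$, so \eqref{eq:hyp} is automatic for non-integer $Z$. We say that $\psi$ \emph{decays exponentially} if $e^{c|x|}\psi\in L^2$ for some $c>0$, where $|x|$ is the Euclidean norm on $\R^{3N}$.

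\topic{One outer electron}
We begin with $K=1$, which holds for instance when $N-2<Z<N-1$. Regard $\psi(\cdot,z)$ as a vector in the $(N-1)$-electron space tensored with $\mathbb C^\sigma$, so that $\rho(z)=N\|\psi(\cdot,z)\|^2$.

\begin{theorem}\label{thm:one}
Let $K=1$, let $\psi$ be a threshold state and put $\kappa_1=\sqrt{8(N-1-Z)}$. There is a continuous function $\alpha:\mathbb S^2\to\ker(H^{(N-1)}-\Sigma)\otimes\mathbb C^\sigma$ such that
\[
\lim_{s\to\infty}\ \sup_{\omega\in\mathbb S^2}\big\|s^{3/4}e^{\kappa_1\sqrt s}\,\psi(\cdot,s\omega)-\alpha(\omega)\big\|=0 .
\]
In particular $\rho(s\omega)=s^{-3/2}e^{-2\kappa_1\sqrt s}\big(N\|\alpha(\omega)\|^2+o(1)\big)$. The amplitude $\alpha$ vanishes identically if and only if $\psi$ decays exponentially. For an atom, $\alpha\not\equiv0$ implies $\alpha(\omega)\neq0$ for almost every $\omega$.
\end{theorem}

Thus there is no intermediate behavior between \eqref{eq:Goto} and exponential decay.

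\topic{General atom}
For $K\ge2$ several electrons may leave together. Let
\[
\cB=\{m:\ n\le m\le N-1,\ \Sigma\text{ is an eigenvalue of }H^{(m)}\}
\]
be the set of possible sizes of the remaining core. It contains $n$ by the HVZ theorem. For $J\subsetneq\{1,\dots,N\}$ write $x=(x_J,y)$, where $y=(x_j)_{j\notin J}$, and put
\[
W_J(y)=\sum_{j\notin J}\frac{|J|-Z}{|x_j|}+\sum_{i<j,\ i,j\notin J}\frac1{|x_i-x_j|}.
\]
The critical points of $W_J$ on the sphere $|y|=1$, away from its singularities, are called \emph{central configurations}. Let $\cW$ be the set of their critical values for all $J$ with $|J|\in\cB$. This set is finite, since $W_J$ is semialgebraic. For $K=1$ it is $\{N-1-Z\}$.

\begin{theorem}\label{thm:main}
Let $\psi$ be a threshold state. Either $\psi$ decays exponentially, or there is $w\in\cW$ with
\[
\lim_{R\to\infty}\frac1{\sqrt R}\ln\|\psi\|_{L^2(|x|\ge R)}=-\sqrt{8w}.
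\]
\end{theorem}

To describe the dependence on the direction, let $J(x)=\{j:x_j=0\}$. Put $W(x)=W_{J(x)}(y)$ if $|J(x)|\in\cB$, and $W(x)=\infty$ otherwise. Define
\[
d(x)=\inf_\gamma\int_\gamma\sqrt{2W}\,ds,
\]
where $\gamma$ runs over rectifiable paths from $0$ to $x$. The function $d$ is homogeneous of degree $\frac12$. It is finite exactly when at most $K$ of the $x_j$ are non-zero.

\begin{theorem}\label{thm:dir}
Every threshold state satisfies, for all $x\neq0$,
\[
\liminf_{\Lambda\to\infty,\ x'\to x}\ -\Lambda^{-1/2}\ln|\psi(\Lambda x')|\ge d(x).
\]
If $\psi$ is a bosonic ground state, then $-\Lambda^{-1/2}\ln|\psi(\Lambda x)|\to d(x)$ for every $x\ne0$, and the second alternative of Theorem~\ref{thm:main} holds with $w=\min\cW$.
\end{theorem}

So $d$ is the optimal replacement for the exponent in \eqref{eq:HJL}. Below the threshold, the corresponding result is due to Agmon\cite{Agm} and to Carmona and Simon\cite{CS}.

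The one-electron value $N-1-Z$ is not always the right one. For $K=2$, two electrons on opposite sides of the core give $w=2\sqrt2\,(N-2-Z)+1/\sqrt2$. This is smaller than $N-1-Z$ whenever $N-2-Z\le0.16$. The case $K\geq2$ has not been ruled out for atoms, and there are molecules that bind two and four electrons but not three\cite{DLN}.

\topic{Exponential decay at the threshold}
One would like to remove the exponential alternative for fermionic ground states, as Theorem~\ref{thm:dir} does for bosons. For molecules this is impossible.

\begin{theorem}\label{thm:ex}
There is a molecule with finitely many point nuclei of total charge $Z<1$ such that, for electrons with two spin states, $E^{(3)}=E^{(2)}<E^{(1)}$, the operator $H^{(3)}$ has a ground state, and all its ground states decay exponentially. The charges are critical: they are limits of charges for which $E^{(3)}<E^{(2)}$.
\end{theorem}

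The reason is a selection rule. The ground state has spin $\frac32$ and the core has spin $0$, and one electron cannot carry away the difference.

\medskip
To conclude, under \eqref{eq:hyp} a threshold state either decays exponentially or has one of finitely many stretched exponential rates. Three questions are not settled here. We do not treat the borderline $Z=N-K$. For fermions with $K\ge2$ we do not determine which element of $\cW$ is selected. Finally, we do not know whether a ground state with a single nucleus can decay exponentially at the threshold. The spectroscopic ground terms of $\mathrm{Ce}^-$ and $\mathrm{Ce}$ are a quartet and a singlet\cite{Wal}, which suggests that the same selection rule can operate in atoms.

\newpage
\begin{center}{\LARGE Supplementary material}\end{center}

\topic{Energy estimates}
The letters $c,C$ denote positive constants, and $\la x\ra=(1+|x|^2)^{1/2}$. We write $\theta$ for a smooth radial cutoff with values in $[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

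Put $h_m=H^{(m)}-\Sigma$ and $h=h_N$, and let $P_m$ project onto $\ker h_m$. Then $h_m\ge0$ for $m\le N-1$, and $h_m\ge c$ for $m<n$. For a set $J$ of inner electrons we write
\[
h=h_J-\tfrac12\Delta_y+I_J,
\]
where $h_J$ is $h_{|J|}$ acting on $x_J$ and $I_J$ contains all Coulomb terms involving $y$. Whenever we bound $h_J$ from below, the cutoffs and weights in use are symmetric in the variables $x_J$. For real Lipschitz $\chi$ we have
\begin{equation}\label{eq:IMS}
h[\chi f]=\re\la\chi^2f,hf\ra+\tfrac12\big\||\nabla\chi|f\big\|^2,\qquad \|f\|_{H^1}^2\le4h[f]+C\|f\|^2 .
\end{equation}
Summing the first formula over a partition of unity gives the IMS formula\cite{CFKS}. Parts (a) and (b) of the next lemma are variants of estimates in Refs.~\onlinecite{BFLS} and \onlinecite{HJLa}.

\begin{lemma}\label{lem:en}
(a) Let $n\le m\le N$ and $\ell'\ge\ell\ge C$. If at each point of the support of $f$ some $|x_j|$ lies in $[\ell,\ell']$, then $h_m[f]\ge(c/\ell'-C/\ell^2)\|f\|^2$.

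(b) For $n\le m\le N$ we have $h_m\ge c\la x\ra^{-1}-C\la x\ra^{-2}$. Every solution $f\in H^1_{\rm loc}$ of $h_mf=0$ with the prescribed symmetry satisfies $\|e^{c\la x\ra^{1/2}}f\|_{H^2}\le C\|\la x\ra^{-1/2}f\|$.

(c) For $m\le N-1$ we have $c\|\la x\ra^{-1/2}(1-P_m)f\|^2\le h_m[f]\le C\|\la x\ra^{1/2}h_mf\|^2$.
\end{lemma}

\begin{proof}
(a) Fix $\delta\in(0,\frac14)$ with $n/(1+4\delta)>Z$. First localize to the regions $|x|_n\le2\delta\ell$ and $|x|_n\ge\delta\ell$. Then localize each electron to $|z|<\ell_1$ or to $|z|>\ell_1/2$, with $\ell_1=\ell$ in the first region and $\ell_1=\delta\ell$ in the second. The error is $O(\ell^{-2})$. Let $J$ be the set of electrons localized to $|z|<\ell_1$.

In the first region $J$ contains the $n$ innermost electrons and omits one with $|x_j|\in[\ell,\ell']$. Hence $h_J\ge0$ and
\[
I_J\ge\sum_{j\notin J}\Big(\frac n{1+4\delta}-Z-\frac C\ell\Big)\frac1{|x_j|}\ge\frac c{\ell'}.
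\]
In the second region $|J|<n$, so $h_J+I_J\ge c-C/\ell$.

(b) The operator bound follows from (a) and a dyadic partition in $|x|$. Apply it in \eqref{eq:IMS} with $\chi=\theta(x/R)\exp(\min\{\epsilon\la x\ra^{1/2},M\})$. Here
$|\nabla\chi|^2\le\epsilon^2\chi^2/\la x\ra+C_MR^{-2}1_{R\le|x|\le2R}$.
Fix a small $\epsilon$, let $R\to\infty$, and then let $M\to\infty$. This gives the weighted $L^2$ bound. The equation upgrades it to $H^2$.

(c) The lower bound is clear for $m<n$. If it fails for some $m\ge n$, there are $f_k\perp\ker h_m$ with $\|\la x\ra^{-1/2}f_k\|=1$ and $h_m[f_k]\to0$. By the IMS formula and $h_m\ge0$, they are bounded in $H^1_{\rm loc}$. By (b), $\|\la x\ra^{-1}f_k\|\ge c$ for large $k$. So a subsequence has a non-zero weak limit $f$ with $\la x\ra^{-1/2}f\in L^2$. The Cauchy--Schwarz inequality for the form $h_m$ shows that $h_mf=0$, and (b) gives $f\in\ker h_m$. But the elements of $\ker h_m$ decay rapidly, so the orthogonality passes to the limit. This is a contradiction. The upper bound follows from the lower one and $h_m[f]=\la(1-P_m)f,h_mf\ra$.
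\end{proof}

We also record a multipole bound. We have
\[
\Big|\frac1{|x_i-z|}-\frac1{|z|}\Big|\le\frac1{|z|^2}\Big(|x_i|+\frac{|x_i|^2}{|x_i-z|}\Big).
\]
So Hardy's inequality and (b) give
\begin{equation}\label{eq:multi}
\big\|\big(|x_i-z|^{-1}-|z|^{-1}\big)P_m\big\|\le C|z|^{-2}.
\end{equation}

\topic{Commutator estimate}
By Hardy's inequality, the form $\cM$ associated with $h$ is bounded on $H^1$. The next lemma is a Mourre estimate at the threshold. At low energy the Coulomb barrier keeps a wide shell almost free of electrons, and this decouples the core from the outer electrons.

\begin{lemma}\label{lem:mourre}
For every large $L$ there is a smooth real vector field $b$ with $|b|+|\operatorname{div}b|\le CL^2$ such that $Y=b\cdot\nabla+\frac12\operatorname{div}b$ satisfies
\[
\cM[f]-2\re\la hf,Yf\ra\ge(1-C/L)\,h[f]-CL^8\|hf\|^2-CL^{-18}\|f\|^2
\]
for all compactly supported $f$ in the domain of $h$ that vanish for $|x|\le L^3$.
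\end{lemma}

\begin{proof}
Put $\varepsilon=L^3\|hf\|+L^{-10}\|f\|$. Errors of size $L^2\varepsilon^2$ are admissible.

\emph{The shell is almost empty.} For $1\le i\le22$ let $\eta_i(x)=\max_j\eta_i^0(|x_j|)$. Here $0\le\eta^0_i\le1$ equals $1$ on $[2^{-i}L^2,2^iL^3]$, vanishes outside $[2^{-i-1}L^2,2^{i+1}L^3]$, and has slope $O(L^{-2})$. Lemma~\ref{lem:en}(a) and \eqref{eq:IMS} give, for $i\le21$,
\[
cL^{-3}\|\eta_if\|^2\le h[\eta_if]\le\|\eta_if\|\,\|hf\|+CL^{-4}\|\eta_{i+1}f\|^2 .
\]
Thus $\|\eta_if\|\le CL^3\|hf\|+CL^{-1/2}\|\eta_{i+1}f\|$. Iteration gives $\|\eta_1f\|\le\|\eta_2f\|\le C\varepsilon$. The same display then gives $\|\eta_1f\|_{H^1}\le C\varepsilon$.

\emph{Splitting.} Let
\[
\chi_J=\prod_{i\in J}\theta(x_i/L^2)\prod_{j\notin J}\big(1-\theta(x_j/L^3)\big),\qquad f_J=\chi_Jf .
\]
Outside $\{\eta_1=1\}$, one $\chi_J$ equals $1$ and the others vanish. Both $h$ and $\cM$ are local forms, so
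\begin{equation}\label{eq:split}
h[f]=\sum_Jh[f_J]+O(\varepsilon^2),\qquad\cM[f]=\sum_J\cM[f_J]+O(\varepsilon^2).
\end{equation}
The commutator $[h,\chi_J]f$ is supported in $\{\eta_1=1\}$ and has norm $O(\varepsilon)$. Hence $\|hf_J\|\le C\varepsilon$. If $|J|=N$, then $f_J=0$. If $|J|<n$, then $h[f_J]\ge c\|f_J\|^2$, and so $\|f_J\|_{H^1}\le C\varepsilon$. We may therefore restrict \eqref{eq:split} to $n\le|J|\le N-1$.

\emph{The outer electrons.} Fix such a $J$ and put $Q=I_J-W_J$. On the support of $\chi_J$,
\[
|Q|+|y\cdot\nabla_yQ|\le CL^2\sum_{j\notin J}|x_j|^{-2}\le C\min\{L^{-1}W_J,\,L^{-4}\}.
\]
Since $W_J$ is homogeneous of degree $-1$, it follows that $I_J\ge W_J/2\ge0$ and $-y\cdot\nabla_yI_J\ge(1-C/L)I_J$ there. With $A_J=x_J\cdot\nabla_{x_J}+\frac32|J|$ we get
\begin{equation}\label{eq:outer}
\cM[f_J]-2\re\la hf_J,A_Jf_J\ra=\|\nabla_yf_J\|^2-\la f_J,(y\cdot\nabla_yI_J)f_J\ra\ge(1-C/L)\big(h[f_J]-h_J[f_J]\big).
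\end{equation}

\emph{The core.} The operators $h_J$ and $-\frac12\Delta_y+W_J$ are non-negative and commute. Therefore $\|h_Jf_J\|\le\|hf_J\|+\|Qf_J\|$. Moreover $\|Qf_J\|^2\le CL^{-5}\la f_J,W_Jf_J\ra\le CL^{-5}h[f_J]$. Lemma~\ref{lem:en}(c), applied for fixed $y$, now gives
\[
h_J[f_J]\le CL^2\|h_Jf_J\|^2\le CL^2\varepsilon^2+CL^{-3}h[f_J].
\]
Finally, $\la hf_J,A_Jf_J\ra=\la hf,\chi_JA_J\chi_Jf\ra+O(L^2\varepsilon^2)$. Insert these two facts in \eqref{eq:outer} and sum over $J$. The lemma follows with $Y=\sum_J\chi_JA_J\chi_J$, whose vector field is $b=\sum_J\chi_J^2\,(x_J,0)$.
\end{proof}

\topic{Growth of the moments}
We prove Theorem~\ref{thm:main}, except for the identification of the rate. We use the notation of \eqref{eq:hu}--\eqref{eq:vir} with $\nu=3N$. All moments are finite by Lemma~\ref{lem:en}(b). The operator bound in that lemma and $h[u]=\frac12t^2a_j$ give $a_{j+2}\le Ct^2a_j$. Hence
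\begin{equation}\label{eq:apriori}
R_j\le Cj .
\end{equation}

Take a smooth radial partition $\sum_{k\in\mathbb Z}\zeta_k^2=1$, with $\zeta_k=\zeta(2^{-k}r)$ supported in $2^{k-1}\le r\le2^{k+1}$. Let $\|\cdot\|_k$ be the $L^2$ norm on this annulus. Put
\[
f=\zeta_ku,\qquad\mu=2^{-k}t,\qquad p_k=\|Du\|_k+\|u/r\|_k .
\]
By \eqref{eq:IMS} and \eqref{eq:hu},
\[
0\le h[f]\le C\mu^2\|u\|_k^2,\qquad\|f\|_{H^1}\le C(1+\mu)\|u\|_k,\qquad
hf=\frac{t^2}{2r^2}f+e,\quad\|e\|\le C\mu p_k .
\]
We claim that
\begin{equation}\label{eq:block}
\cM[f]-h[f]\ge-C\big(\mu^{17/8}\|u\|_k^2+p_k^2+\mu^{3/4}p_k\|u\|_k\big).
\end{equation}
If $\mu$ exceeds a fixed small constant, this follows from the $H^1$ bound. Otherwise we apply Lemma~\ref{lem:mourre} with $L=\mu^{-1/8}$. This is allowed, since $r\ge tL^8/2$ on the support of $f$. The terms $L^{-1}h[f]$, $L^8\|hf\|^2$ and $L^{-18}\|f\|^2$ are at most $C(\mu^{17/8}\|u\|_k^2+p_k^2)$. The term containing $Y$ has two parts:
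\[
\Big|2\re\Big\la\frac{t^2}{2r^2}f,Yf\Big\ra\Big|=\Big|\int|f|^2\,b\cdot\nabla\frac{t^2}{2r^2}\Big|\le CL^2\mu^3\|u\|_k^2,\qquad
|\la e,Yf\ra|\le CL^2\mu\,p_k\|u\|_k .
\]
Since $L^2=\mu^{-1/4}$, this proves \eqref{eq:block}.

Now sum over $k$. The IMS error is $O(a_j)$. H\"older's inequality and \eqref{eq:apriori} give
\[
\sum_k\mu^{17/8}\|u\|_k^2\le Ct^2a_j\epsilon_j,\quad\text{where }\epsilon_j=\Big(\frac{\sqrt j}{R_{j-1}}\Big)^{1/4},\qquad
\sum_k\mu^{3/2}\|u\|_k^2\le Ct^{3/2}a_{j+1}\le Ct^{5/2}a_j .
\]
With $p^2=\|Du\|^2+a_j$, the last term of \eqref{eq:block} therefore sums to at most $Ct^{5/4}p\sqrt{a_j}\le C(t^{3/4}p^2+t^{7/4}a_j)$. Inserting this in \eqref{eq:vir}, we find
$\|Du\|^2\le\frac t4a_j(1+C\epsilon_j+Ct^{-1/4})$.
By \eqref{eq:unc}, for all large $j$,
\begin{equation}\label{eq:rec}
\frac{R_{j+1}}{R_j}\ge1+\frac1j\big(1-C\epsilon_j-Cj^{-1/4}\big).
\end{equation}

Suppose that $R_j/\sqrt j$ is bounded. Then $a_{2k}\le C^k\sqrt{(2k)!}\le(2C)^kk!$, and $\psi$ decays exponentially.

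Suppose that it is unbounded. With the constant of \eqref{eq:rec}, fix $M$ such that $CM^{-1/4}\le\frac18$. Choose a large $j_0\ge M$ with $R_{j_0-1}\ge M\sqrt{j_0+1}$. Induction in \eqref{eq:rec} shows that $R_j\ge M\sqrt{j+1}$ and $R_{j+1}/R_j\ge1+\frac3{4j}$ for all $j\ge j_0$. Hence $R_j\ge cj^{3/4}$ and $\epsilon_j\le Cj^{-1/16}$. By \eqref{eq:rec} again, the increments of $\ln(R_j/j)$ are at least $-Cj^{-17/16}$, which is summable. Together with \eqref{eq:apriori}, this shows that for some $\kappa\in(0,\infty)$
\begin{equation}\label{eq:mom}
\frac{R_j}j\to\frac1{2\kappa},\qquad a_j=\Big(\frac j{2\kappa}\Big)^je^{-j+o(j)} .
\end{equation}

Markov's inequality now gives $\int_{\sqrt r\ge j/2\kappa}|\psi|^2\le e^{-j+o(j)}$. For the lower bound, consider the probability measure $a_j^{-1}r^{j/2}|\psi|^2dx$. Under it, $\sqrt r$ has mean $R_j$ and variance $R_j(R_{j+1}-R_j)=o(j^2)$. By Chebyshev's inequality, for each $\epsilon>0$,
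\[
\int_{|2\kappa\sqrt r-j|\le\epsilon j}|\psi|^2\ge\tfrac12(1+\epsilon)^{-j}e^{-j+o(j)} .
\]
Consequently
\begin{equation}\label{eq:tail}
\ln\|\psi\|_{L^2(|x|\ge R)}=-\kappa\sqrt R+o(\sqrt R).
\end{equation}

\topic{Identification of the rate}
For $x\ne0$ define
\[
\Phi(x)=\sup_{\delta>0}\ \liminf_{\Lambda\to\infty}\ -\Lambda^{-1/2}\ln\|\psi\|_{L^2(\Lambda B_\delta(x))}\in[0,\infty].
\]
This function is lower semicontinuous and homogeneous of degree $\frac12$. We have $W(x)\ge(n-Z)/|x_j|$ for every $j\notin J(x)$. Hence $J(x)$ is locally constant on each sublevel set of $W$, and $W$ is lower semicontinuous.

Part (a) of the next lemma is a local Agmon estimate. Part (b) is a many-body form of H\"ormander's condition for Carleman estimates\cite{Hor}.

\begin{lemma}\label{lem:touch}
Let $x_0=(0,y_0)\ne0$ and $J=J(x_0)$. Let $\phi$ be smooth near $x_0$ and symmetric in the variables $x_J$. Assume that $\Phi\ge\phi$ near $x_0$ and $\Phi(x_0)=\phi(x_0)$.

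(a) Then $2W(x_0)\le|\nabla\phi(x_0)|^2$.

(b) Suppose that $\phi$ depends only on $y$, and put $\xi=|\nabla\phi|^2-2W_J$. Then there is a real matrix $\Pi\ge0$ such that, at $y_0$,
\[
\operatorname{tr}\Pi=\xi,\qquad\Pi\nabla\phi=0,\qquad\operatorname{tr}(\phi''\Pi)+\tfrac12\nabla\phi\cdot\nabla\xi\le0 .
\]
\end{lemma}

\begin{proof}
(a) After subtracting $|x-x_0|^4$ from $\phi$, we may assume that $x_0$ is an isolated zero of $\Phi-\phi$. For small $\delta$ put
\[
F(x)=\sqrt\Lambda\,\phi(x/\Lambda),\qquad\chi(x)=\theta\big((x/\Lambda-x_0)/\delta\big),\qquad u=\frac{\chi e^F\psi}{\|\chi e^F\psi\|}.
\]
Since $\Phi(x_0)=\phi(x_0)$, there is a sequence $\Lambda\to\infty$ along which $\|\chi e^F\psi\|\ge e^{-o(\sqrt\Lambda)}$. We work along this sequence. We have $\Phi>\phi$ on $\delta\le|x-x_0|\le2\delta$. A finite covering therefore shows that $e^F\psi$ has norm $O(e^{-c_\delta\sqrt\Lambda})$ on the support of $\nabla\chi$. By \eqref{eq:IMS}, so has $e^F\nabla\psi$. Thus
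\begin{equation}\label{eq:conj}
\|(h_F+A_F)u\|=O(\Lambda^{-\infty}),\qquad h_F=h-\tfrac12|\nabla F|^2,\quad A_F=\nabla F\cdot\nabla+\tfrac12\Delta F .
\end{equation}
As $A_F$ is antisymmetric, $\Lambda h[u]=\frac12|\nabla\phi(x_0)|^2+O(\delta)$. Here and below, $\Lambda$ is large depending on $\delta$, and the implied constants in $O(\delta)$ do not depend on $\delta$.

On the support of $u$ we have $\Lambda I_J\ge-C$. If $|J|\notin\cB$, Lemma~\ref{lem:en}(c) gives $\Lambda h_J[u]\ge c/\delta$, which is impossible for small $\delta$. So $|J|\in\cB$. The infimum of $\Lambda I_J$ over the support of $\chi$ tends to $W_J(y_0)$ as $\Lambda\to\infty$ and then $\delta\to0$. Since $h_J\geq0$, (a) follows.

(b) This time subtract $|y-y_0|^4$. Any other nearby zero of $\Phi-\phi$ then has the form $(x_J,y_0)$ with $x_J\neq0$. There $W\ge(n-Z)/|x_J|$, which contradicts (a). So $x_0$ is again isolated, and \eqref{eq:conj} holds.

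By (a), $W_J$ is smooth near $y_0$. On the support of $u$ we have $\Lambda I_J=W_J(y_0)+O(\delta)$ and $\Lambda^2\nabla_yI_J=\nabla W_J(y_0)+O(\delta)$. The matrix $\Pi_{ab}=\Lambda\re\la\partial_{y_a}u,\partial_{y_b}u\ra$ is non-negative, and the formula for $\Lambda h[u]$ reads
\begin{equation}\label{eq:trace}
\operatorname{tr}\Pi+2\Lambda h_J[u]=\xi(y_0)+O(\delta).
\end{equation}
In particular, $\Pi$ is bounded. Since $A_F$ commutes with $h_J$,
\begin{align*}
2\re\la h_Fu,A_Fu\ra&=\la\nabla_yu,F''\nabla_yu\ra+\Big\la u,\Big(\nabla F\cdot\nabla_y\big(\tfrac12|\nabla F|^2-I_J\big)-\tfrac14\Delta^2F\Big)u\Big\ra\\
&=\Lambda^{-5/2}\Big(\operatorname{tr}(\phi''\Pi)+\tfrac12\nabla\phi\cdot\nabla\xi+O(\delta)\Big),
\end{align*}
with the derivatives in the last line taken at $y_0$. By \eqref{eq:conj}, the left side equals $-2\|A_Fu\|^2+O(\Lambda^{-\infty})$. This gives the asserted inequality up to $O(\delta)$. It also gives $\|A_Fu\|^2\le C\Lambda^{-5/2}$, and hence $\nabla\phi\cdot\Pi\nabla\phi=O(\delta)$.

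Next, \eqref{eq:conj} yields $\|hu\|\le C/\Lambda$. Therefore $\|h_Ju\|\le\|(h_J-\frac12\Delta_y)u\|\le C/\Lambda$. Since $|x_J|\le2\delta\Lambda$ on the support of $u$, Lemma~\ref{lem:en}(c) gives $\Lambda h_J[u]=O(\delta)$. So \eqref{eq:trace} becomes $\operatorname{tr}\Pi=\xi+O(\delta)$. Any limit point of $\Pi$ as $\delta\to0$ has the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By \eqref{eq:tail} and a finite covering of $\{1\le|x|\le2\}$, the minimum of $\Phi$ on the unit sphere is $\kappa$. Let $\Gamma$ be the compact set of minimizers. Lemma~\ref{lem:touch}(a) with $\phi=\kappa\sqrt{|x|}$ gives $W\le\kappa^2/8$ on $\Gamma$. Hence the sets $\Gamma_J=\{x\in\Gamma:J(x)=J\}$ are compact. Choose a non-empty one; then $|J|\in\cB$. Let $U$ be a compact neighborhood of $\Gamma_J$ in the sphere such that $U\cap\Gamma=\Gamma_J$ and $W_J(y)$ is smooth on $U$.

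For small $\epsilon>0$ put
\[
G_\epsilon(y)=\sqrt{|y|}\,\big(1-\epsilon|y|W_J(y)\big).
\]
Let $\kappa_\epsilon$ be the minimum of $\Phi/G_\epsilon$ on $U$, attained at $x_\epsilon$. On $U$ we have $\Phi/G_0\ge\kappa$, with equality exactly on $\Gamma_J$. So $\kappa_\epsilon\to\kappa$, and along a sequence $\epsilon\to0$ we have $x_\epsilon\to(0,y_0)\in\Gamma_J$. By homogeneity, $\phi=\kappa_\epsilon G_\epsilon$ touches $\Phi$ from below at $x_\epsilon$. By Lemma~\ref{lem:touch}(a), $W(x_\epsilon)$ stays bounded. Hence $J(x_\epsilon)=J$ for small $\epsilon$, and part (b) applies at $x_\epsilon=(0,y)$, where $|y|=1$.

Let $\nabla_\perp$ denote the gradient along the sphere $|y|=1$. At $x_\epsilon$,
\[
\phi''=\tfrac\kappa2\big(1-\tfrac32\,y\otimes y\big)+o(1),\qquad
\nabla\phi=\tfrac12\phi\,y-\epsilon\kappa_\epsilon\nabla_\perp W_J,\qquad
\nabla\xi=-\xi\,y-2\nabla_\perp W_J+O(\epsilon),
\]
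where the last error is tangential. From $\Pi\nabla\phi=0$ we get $y\cdot\Pi y=o(1)\operatorname{tr}\Pi$. The inequality in (b) thus becomes
\[
\big(\tfrac\kappa4+o(1)\big)\,\xi+\epsilon\kappa_\epsilon|\nabla_\perp W_J|^2\le C\epsilon^2 .
\]
Both terms on the left are non-negative, because $\xi=\operatorname{tr}\Pi$. Letting $\epsilon\to0$ gives $\nabla_\perp W_J(y_0)=0$ and $2W_J(y_0)=\kappa^2/4$. So $\kappa^2/8\in\cW$.
\end{proof}

\topic{Exact asymptotics}
We prove Theorem~\ref{thm:one}. Put $q=N-1-Z$, $s=|z|$, $\cL=-\frac12\Delta_z+q/s$ and $P=P_{N-1}$. Let $\Psi(z)=\psi(\cdot,z)$, $f=P\Psi$ and $g=\Psi-f$. In this proof $|\cdot|$ denotes the norm at fixed $z$. The function $\Psi$ belongs to $H^2(\R^3)$, so it is continuous and tends to zero at infinity. With $Q(z)=v(z)+\sum_{i<N}|x_i-z|^{-1}-q/s$, it solves
\[
(\cL+h_{N-1}+Q)\Psi=0 .
\]
Since $K=1$, $P$ has finite rank and $h_{N-1}\ge2\gamma_0(1-P)$ for some $\gamma_0>0$. For large $s$ we have $Q\ge-C/s$ and, by \eqref{eq:multi}, $\|QP\|\le Cs^{-2}$. As in Refs.~\onlinecite{AHOM} and \onlinecite{Goto1}, Kato's inequality and projection with $P$ give, for large $s$,
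\begin{equation}\label{eq:sub}
(\cL-Cs^{-2})|\Psi|\le0,\qquad\big(-\tfrac12\Delta+\gamma_0\big)|g|\le Cs^{-2}|f|,\qquad|\cL f|\le Cs^{-2}|\Psi| .
\end{equation}

\emph{Existence of the limit.} Let $k_l(s)=s^{-1/2}\mathsf K_{2l+1}(\kappa_1\sqrt s)$, with $\mathsf K$ the modified Bessel function. Then $\cL(k_lY_l)=0$ for every spherical harmonic $Y_l$ of degree $l$. As $s\to\infty$,
\[
k_l\sim\sqrt{\pi/2\kappa_1}\;s^{-3/4}e^{-\kappa_1\sqrt s},\qquad\cL(s^{-1/2}k_0)=-\big(\tfrac{\kappa_1}4+o(1)\big)s^{-2}k_0 .
\]
Apply the maximum principle to the first two inequalities in \eqref{eq:sub}, with the supersolutions $(1-Ms^{-1/2})k_0$ for large $M$ and $s^{-2}k_0$. This gives $|\Psi|\le Ck_0$ and $|g|\le Cs^{-2}k_0$.

Given a large $R$, approximate $f$ on the sphere $s=R$, uniformly within $R^{-1/2}k_0(R)$, by a finite sum of spherical harmonics. Extend this sum to a combination $f_R$ of the functions $k_lY_l$. Apply the maximum principle to each real component of $f-f_R$, with the supersolution $C(2R^{-1/2}-s^{-1/2})k_0$. We obtain $|f-f_R|\le CR^{-1/2}k_0$ for $s\ge R$. Since $f_R/k_0$ converges uniformly in $\omega$ and $R$ is arbitrary, $f/k_0$ converges uniformly as well. This defines $\alpha$.

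\emph{The limit is not zero.} Exponential decay clearly forces $\alpha\equiv0$. Assume that $\psi$ does not decay exponentially. By \eqref{eq:mom} and permutation symmetry, $\|s^\tau\Psi\|\ge(c\tau)^{2\tau}$ for large $\tau\in\frac14\mathbb N$.

Let $w=(1-\theta(z/M))\max\{s,M\tau\}^\tau$ with a large fixed $M$, so that $|\nabla w|\le w/M+C(M\tau)^\tau$. Testing the second inequality of \eqref{eq:sub} with $w^2|g|$ gives
$\gamma_0\|wg\|^2\le\frac12\||\nabla w|g\|^2+C\|wf\|\|wg\|$.
Hence $\|s^\tau g\|\le C\|s^\tau f\|+(C\tau)^\tau$. The last term is negligible against $(c\tau)^{2\tau}$, so
\begin{equation}\label{eq:dom}
(c\tau)^{2\tau}\le\|s^\tau\Psi\|\le C\|s^\tau f\|\qquad\text{for large }\tau .
\end{equation}

Now use the moments of $f$ in dimension $\nu=3$. Put $b_j=\int s^{j/2}|f|^2$, $\beta_j=2\kappa_1b_{j+1}/b_j$ and $u=s^tf$. By \eqref{eq:dom} and the monotonicity of $\beta_j$, we have $\beta_j\ge cj$. Hence $b_j\le Cj^{-2}b_{j+2}$. By \eqref{eq:sub} and \eqref{eq:dom},
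\[
\|s^{t+1}\cL f\|\le C\|s^{t-1}\Psi\|+C^t\le C\sqrt{b_j}\le Cj^{-1}\sqrt{b_{j+2}} .
\]
The virial formula for $\cL$ gives $2\re\la\cL u,sDu\ra=-qb_{j+2}$. Inserting \eqref{eq:hu}, we obtain
\[
2t\|Du\|^2\le qb_{j+2}+Cj^{-1}\sqrt{b_{j+2}}\,\|Du\|,\qquad\text{so that}\qquad2t\|Du\|^2\le qb_{j+2}(1+Cj^{-3/2}).
\]
Combined with \eqref{eq:unc} and $\kappa_1^2=8q$, this says
\begin{equation}\label{eq:beta}
\beta_{j+1}(\beta_{j+1}-\beta_j)\ge j+4-Cj^{-1/2}\qquad\text{for }j\ge j_0 .
\end{equation}
The sequence $\tilde\beta_j=j+3-M(j+3)^{-1/2}$ satisfies
$\tilde\beta_{j+1}(\tilde\beta_{j+1}-\tilde\beta_j)\le j+4-\frac M3(j+4)^{-1/2}$ for $j\ge2$.
Take $M$ so large that this is below the right side of \eqref{eq:beta} and that $\tilde\beta_{j_0}\le\beta_{j_0}$. Then $\beta_j\ge\tilde\beta_j$ for all $j\ge j_0$, since a first violation would contradict \eqref{eq:beta}. Multiplying these inequalities for large $j$ and using $\sum j^{-3/2}<\infty$, we get
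\[
b_j\ge c\,(j+2)!\,(2\kappa_1)^{-j}.
\]
If $\alpha\equiv0$, then $|f|=o(k_0)$, and integration gives $b_j=o\big((j+2)!\,(2\kappa_1)^{-j}\big)$. Hence $\alpha\not\equiv0$.

Finally, $\ker h$ is finite-dimensional, because its unit ball is compact by Lemma~\ref{lem:en}(b). For an atom, the linear map $\psi\mapsto\alpha$ commutes with rotations. So the components of $\alpha$ lie in a finite-dimensional rotation-invariant space of functions on $\mathbb S^2$. They are therefore polynomials, which proves the last claim. \qed

\topic{Directional bounds}
We prove Theorem~\ref{thm:dir}. Since the potential is in the Kato class, we have $|\psi(x)|\le C\|\psi\|_{L^2(B_1(x))}$, and positive solutions obey a uniform Harnack inequality on unit balls\cite{AS}.

\emph{Upper bound.} It suffices to show $\Phi\ge d$. On the unit sphere put $W^k(\omega)=\min_{\omega'}(W(\omega')+k|\omega-\omega'|)$, and extend it homogeneously of degree $-1$. These functions are continuous and permutation symmetric. They satisfy $W^k\ge(n-Z)/|x|$ and increase to $W$. Let $d_k$ be the corresponding distances from the origin. Paths from $0$ with bounded $W^k$-action have bounded Euclidean length. So the Arzel\`a--Ascoli theorem, lower semicontinuity of the action and monotone convergence give $d_k\nearrow d$.

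Average $d_k$ over rotations of $\R^{3N}$ close to the identity, and then over permutations. For any $\epsilon>0$ this produces a smooth symmetric $\phi$, homogeneous of degree $\frac12$, with $\phi\ge(1-\epsilon)d_k$ and $|\nabla\phi|^2\le2(1+\epsilon)W$. If $\lambda=\min\Phi/\phi$ is finite, Lemma~\ref{lem:touch}(a) applied to $\lambda\phi$ gives $\lambda^2(1+\epsilon)\ge1$. Letting $\epsilon\to0$ and $k\to\infty$ proves $\Phi\ge d$.

\emph{Lower bound with a fixed core.} A bosonic ground state can be taken strictly positive. Put $S=-\ln\psi$. Harnack's inequality gives $|S(x)-S(x')|\le C(1+|x-x'|)$. The ground state representation gives $\|\nabla f+f\nabla S\|^2\le2h[f]$ for real $f\in H^1$.

Let $|J|\in\cB$ and let $\varphi\in\ker h_J$ be real and normalized. Let $g$ be a product of normalized radial bump functions, one for each outer electron. For $\ell\ge1$ let $f$ be the product of $\varphi(x_J)$ with the normalized dilate of $g$ of width $\ell$ centered at $y$. By \eqref{eq:multi}, the core and the nuclei together create a potential of at most $(|J|-Z)/|z|+C/|z|^2$. Newton's theorem and Hardy's inequality then give
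\[
h[f]\le\min\{W_J(y),C/\ell\}+C/\ell^2 .
\]
Consider
\[
\bar S(y,\ell)=\int f^2S=\int\varphi(x_J)^2g(y')^2\,S(x_J,y+\ell y')\,dx_J\,dy' .
\]
We have $\|f\nabla_yS\|\le\sqrt{2h[f]}+C/\ell$. This quantity bounds $|\nabla_y\bar S|$ and, up to a constant factor, $|\partial_\ell\bar S|$. Also $|\bar S(y,1)-S(0,y)|\le C$. Now widen $f$ from $1$ to $\ell$, move it along a path $\gamma$ from $y_0$ to $y_1$, and shrink it again. We get
\begin{equation}\label{eq:transport}
|S(0,y_1)-S(0,y_0)|\le\int_\gamma\sqrt{2\min\{W_J,C/\ell\}}\,ds+\frac{C\,\mathrm{length}(\gamma)}\ell+C\sqrt\ell .
\end{equation}

For a segment and $\ell=1+|y_1-y_0|$, the right side is $O(\sqrt\ell)$. Let $X$ be the union of the subspaces $X_J=\{x_J=0\}$ with $|J|=n$. Every sequence $\Lambda\to\infty$ thus has a subsequence along which $\Lambda^{-1/2}S(\Lambda\,\cdot)$ converges on $X$ to a function $S_\infty$. This function vanishes at $0$ and is $\frac12$-H\"older continuous on each $X_J$. Taking $\ell=\Lambda^{2/3}$ in \eqref{eq:transport} shows that $S_\infty$ changes by at most $\int_\gamma\sqrt{2W_J}\,ds$ along any path in $\{x_J=0\}$, for every $J$ with $|J|\in\cB$.

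\emph{Arbitrary paths.} Let $\gamma$ be a path from $0$ to $x$ with finite action, parametrized by arclength. It stays in $X$, and we may assume that it does not return to $0$. Put $F=S_\infty\circ\gamma$. Let $T_J$ be the set of times at which $W(\gamma)<\infty$ and $J(\gamma)=J$. On $T_J$, the local Lipschitz constant of $F$ is at most $\sqrt{2W(\gamma)}$. So the Lebesgue measure of $F(T_J)$ is at most $\int_{T_J}\sqrt{2W(\gamma)}$.

The remaining interior times form a null set $T_\infty$. At $\tau_0\in T_\infty$, either two outer electrons collide or $|J(\gamma(\tau_0))|\notin\cB$. In both cases $W(\gamma(\tau))\ge c/|\tau-\tau_0|$ for $\tau$ near $\tau_0$, with $c$ independent of $\tau_0$. Moreover $\gamma(\tau)$ and $\gamma(\tau_0)$ lie in a common $X_J$. Hence, for small $\delta$,
\[
\operatorname{diam}F([\tau_0-5\delta,\tau_0+5\delta])\le C\sqrt\delta\le C\int_{\tau_0-\delta}^{\tau_0+\delta}\sqrt{W(\gamma)} .
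\]
By Vitali's covering lemma, the measure of $F(T_\infty)$ is at most $C\int_O\sqrt{W(\gamma)}$ for every open $O\supset T_\infty$. So it is zero.

Since $F$ is continuous, its range contains the interval between $0$ and $S_\infty(x)$. We conclude that $S_\infty(x)\le d(x)$. Together with the upper bound, this proves the convergence and shows that $\Phi=d$. Finally, let $w_0=\min_{|x|=1}W=\min\cW$. The bound $W\ge w_0/|x|$, with equality along a ray, gives $\min_{|x|=1}d=\sqrt{8w_0}$. \qed

\topic{A ring molecule}
We prove Theorem~\ref{thm:ex}. The construction uses the fact that cyclic exchange of three fermions favors maximal spin\cite{Tho}. Small, widely separated charges are also used in Ref.~\onlinecite{DLN}, and the gap estimate below is in the spirit of Ref.~\onlinecite{KS}.

We consider
\[
H=\sum_{j=1}^3\Big(-\frac{\hbar^2}2\Delta_j-\lambda U(x_j)\Big)+V_{ee},\qquad V_{ee}=\sum_{i<j}|x_i-x_j|^{-1}.
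\]
A dilation removes $\hbar$ without changing the charges. Let $E_1,E_2,E_3$ be the fermionic ground state energies with one, two and three electrons. The first two coincide with the energies without symmetry restriction.

Let $\delta(z)$ be the distance to the unit circle, and let $U_0$ be the potential of a uniform unit charge on it. Then $U_0\le1/\delta$, and $U_0=\pi^{-1}\ln(1/\delta)+O(1)$ near the circle. For large $b$, put $U=\min\{1,U_0/b\}$. This superharmonic function is the potential of a positive charge of mass $1/b$ supported in $\{\delta\le1/b\}$. We replace it by point nuclei below.

\emph{Parameters.} On the circle, $V_{ee}$ has the minimum $\sqrt3$. It is attained on the two sets $T_\pm\subset\R^9$ of oriented equilateral triangles, and it is non-degenerate up to rotations. Let $\varrho(x)$ be the distance to $T_+\cup T_-$, and let $\Omega_\pm$ be the $3\eta$-neighborhoods of $T_\pm$. Fix $\eta$ so small that these are disjoint and that on $\Omega_+$
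\begin{equation}\label{eq:Vee}
c\,\vartheta^2-C_0\sum_j\delta(x_j)\le V_{ee}-\sqrt3\le C_0\Big(\vartheta^2+\sum_j\delta(x_j)\Big),\qquad 3C_0\eta\le\tfrac12 .
\end{equation}
Here $\vartheta$ is the largest deviation of the three azimuthal gaps from $2\pi/3$. By compactness there are $c_1\in(0,\frac1{10})$ and $\eta'>0$ with the following property. If all $\delta(x_j)\le2\eta'$, then $V_{ee}\ge\sqrt3-c_1/4$; if in addition $\varrho\ge\eta$, then $V_{ee}\ge\sqrt3+2c_1$.

Let $\lambda$ range over $[\lambda_*-c_1,\lambda_*+c_1]$, where $\lambda_*=\sqrt3-\frac12$. We choose $\epsilon$ small, then $b$ large, then $\hbar$ small. The constants $c,C$ below do not depend on these three parameters or on $\lambda$.

Let $e$ be the lowest Dirichlet eigenvalue of $H$ on $\Omega_+$, with positive eigenfunction $f_0$. This function is invariant under cyclic permutations, so its antisymmetric extension shows that $E_3\le e$. Let $e'$ be the lowest Dirichlet eigenvalue among functions whose sum over cyclic permutations vanishes. As $\hbar\to0$, ground state energies tend to the infimum of the potential. Hence
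\begin{equation}\label{eq:levels}
E_1=-\lambda+O(\epsilon),\qquad E_2=-2\lambda+\tfrac12+O(\epsilon),\qquad e=V_*+O(\epsilon),\quad V_*:=\sqrt3-3\lambda .
\end{equation}

\emph{The gap.} We claim that
\begin{equation}\label{eq:gap}
e'-e\ge\exp(-C\sqrt\epsilon/\hbar).
\end{equation}
Put $\delta_1=\exp(-\pi b(1-\epsilon))$, and let $\cN\subset\Omega_+$ be the set where $\vartheta<\sqrt\epsilon$ and all $\delta(x_j)<\delta_1$. It is a connected, cyclically invariant Lipschitz domain of intrinsic diameter at most $C$. We have $U\ge1-2\epsilon$ for $\delta\le2\delta_1$, $U\le1-\epsilon/2$ for $\delta\ge\delta_1$, and $U\le\frac14$ for $\delta\ge\epsilon^2$. By \eqref{eq:Vee}, the total potential $V$ satisfies
\[
|V-V_*|\le C\epsilon\ \text{ near }\overline\cN,\qquad V\ge V_*-C\delta_1\ \text{ on }\Omega_+,\qquad V\ge V_*+c\epsilon\ \text{ on }\Omega_+\setminus\cN .
\]
Also $V=V_*$ on $T_+$, so $e\le V_*+o(1)$ as $\hbar\to0$.

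We may assume $e'\le e+\hbar$. A normalized eigenfunction $f_1$ for $e'$ then has at least half of its mass in $\cN$. Harnack's inequality on a chain of balls of radius $\hbar/\sqrt\epsilon$ gives $\sup_\cN f_0\le\exp(C\sqrt\epsilon/\hbar)\inf_\cN f_0$. The quotient $f_1/f_0$ has mean zero on $\cN$, and the Poincar\'e constant of $\cN$ does not depend on $\hbar$. Now \eqref{eq:gap} follows from the identity $e'-e=\frac{\hbar^2}2\int f_0^2|\nabla(f_1/f_0)|^2$.

\emph{Point nuclei.} With all parameters fixed, approximate the charge weakly by finitely many positive point charges in its support, with the same total mass. The difference of the potentials tends to zero in $L^2(\R^3)$. So $E_1,E_2,e,e'$ converge, uniformly in $\lambda$. We fix an approximation for which \eqref{eq:levels} and \eqref{eq:gap} still hold, and call its potential $U$ from now on. It obeys $U\le1/(b\delta-1)$ for $\delta>1/b$.

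\emph{The barrier.} Put $m(x)=\max_j\delta(x_j)$. Localize to the region $\{m\le2\eta'\}$ and the three regions $\{m\ge\eta',\ \delta(x_j)\ge m/2\}$. The error is at most $C\hbar^2(1+m)^{-2}$. In the region belonging to $j$ we have $|x_i-x_j|\le2+2m$, so
\[
H-E_2\ge\frac1{1+m}-\frac8{bm}\ge\frac1{2(1+m)}.
\]
In the first region,
\[
H-E_2\ge3E_1+V_{ee}-E_2=V_{ee}-\sqrt3+\lambda_*-\lambda+O(\epsilon).
\]
Therefore
\begin{equation}\label{eq:barrier}
H-E_2\ge c/(1+|x|)
\end{equation}
on functions vanishing for $\varrho\le\eta$. If $\lambda=\lambda_*-c_1$, then \eqref{eq:barrier} holds on all functions, so $E_3=E_2$. If $\lambda=\lambda_*+c_1$, then $E_3\le e<E_2$ by \eqref{eq:levels}.

\emph{No ground state has spin $\frac12$.} Otherwise, let $f\neq0$ be a spin component of such a state. Then $Hf=E_3f$, and the sum of $f$ over cyclic permutations vanishes. Use \eqref{eq:barrier} and $E_3\le E_2$ in the localization identity, with the weight
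\[
w=\exp\big(c'(\min\{\varrho,2\eta\}-\eta)_+/\hbar\big)-1 .
\]
For a small absolute constant $c'$ this gives $\int w^2|f|^2/(1+|x|)\le C\int_{\varrho\le2\eta}|f|^2$. In particular the right side is non-zero. Let $\chi$ be a symmetric cutoff that equals $1$ for $\varrho\le2\eta$ and is supported in $\Omega_+\cup\Omega_-$. Then
\[
(e'-e)\|\chi f\|^2\le\la\chi f,(H-E_3)\chi f\ra=\tfrac{\hbar^2}2\big\||\nabla\chi|f\big\|^2\le\exp(-c/\hbar)\,\|\chi f\|^2 .
\]
For small $\epsilon$ this contradicts \eqref{eq:gap}.

\emph{Conclusion.} Let $\lambda_c$ be the infimum of those $\lambda$ in our interval for which $E_3<E_2$. For such $\lambda$ a ground state exists, and it has spin $\frac32$. By continuity, at $\lambda_c$ the bottom of the spin $\frac32$ sector equals $E_3=E_2$.

By the HVZ theorem, the essential spectrum of this sector begins at the bottom of the two-electron triplet spectrum. That lies strictly above $E_2$, because $E_2<E_1$ is an isolated simple eigenvalue with a positive, hence symmetric, eigenfunction. So $E_3$ is a discrete eigenvalue in the spin $\frac32$ sector, and its eigenfunctions there decay exponentially\cite{Agm}. By the previous step there are no other ground states. The total charge is $\lambda_c/b<1$. \qed

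\end{document}
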